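\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sss}{\operatorname{ss}}
\newcommand{\Flux}{\operatorname{Flux}}
\newcommand{\cl}{\operatorname{cl}}
\newtheorem{theo}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{rema}{Remark}
\newtheorem{prob}{Problem}
\begin{document}

\title[$C^0$-rigidity and leafwise fixed points.]{$C^0$-rigidity,
leafwise fixed points and local symplectic embeddings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a $C^0$ version of J. Moser's leafwise fixed point theorem,
with cup-length and Betti number bounds, for every compact coisotropic
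submanifold of every symplectic manifold. The map is a symplectic
embedding with zero flux, defined only near the submanifold, and no
isotopy is assumed. The result follows from a $C^0$ version of
A. Weinstein's theorem on clean Lagrangian intersections.
\end{abstract}

\maketitle

\section{Introduction}
Let $N$ be a compact connected coisotropic submanifold, without
boundary, of a symplectic manifold $(M,\omega)$. The kernel of
$\omega_{|N}$ is tangent to a foliation, whose leaf through $x$ we write
as $\mathcal{L}_xN$. The following question goes back to J. Moser,
\cite{M}; see also D. Dragnev, \cite{Dr}.
\begin{prob}
Which assumptions on $N$ and on a symplectic map $\phi$ force the
existence of a leafwise fixed point, that is, of a point $x\in N$ with
$\phi(x)\in\mathcal{L}_xN$?
\end{prob}

Our answer places no condition on $N$ or $M$, and uses only the values of
$\phi$ near $N$. Fix a Riemannian metric on $M$, with distance $d$.
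\begin{df}
Let $N\subset M$ be a compact submanifold and, for small $r>0$, let $U_r$
be its open $r$-neighborhood. A symplectic embedding $\phi:U_r\to M$ is
called $(\varepsilon,r)$-small if
$$d(x,\phi(x))\leq\varepsilon r\quad\textrm{for all }x\in U_r.$$
Its flux, $\Flux(\phi)\in H^1(N;\R)$, assigns to a loop $\gamma$ in $N$
the symplectic area of the cylinder swept out by the shortest geodesics
from $\gamma(s)$ to $\phi(\gamma(s))$.
\end{df}

\begin{theo}\label{A}
For every compact connected coisotropic submanifold $N$ of a symplectic
manifold $(M,\omega)$ there are $\varepsilon,r_0>0$ with the following
property. If $r\leq r_0$ and $\phi$ is $(\varepsilon,r)$-small with
$\Flux(\phi)=0$, then $\phi$ has at least $\cl(N)+1$ leafwise fixed
points, and at least $b(N)$ if it is non-degenerate.

The flux of such a small embedding vanishes automatically if
\begin{enumerate}
\item[(a)] $H^1(N;\R)=0$; or
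\item[(b)] $\omega=d\lambda$ and $\phi^*\lambda-\lambda$ is exact; or
\item[(c)] $\phi$ is the restriction of a Hamiltonian diffeomorphism and
the areas of the maps $T^2\to M$ generate a discrete subgroup of $\R$.
\end{enumerate}
\end{theo}
Here $b(N)=\dim H^*(N;\Z_2)$, and $\cl(N)$ is the greatest length of a
non-zero product of classes of positive degree in $H^*(N;\Z_2)$.
Non-degeneracy is the usual transversality condition, recalled in
Section \ref{co}. For fixed $r$, smallness just says that $\phi$ is
$C^0$-close to the inclusion. But $\varepsilon$ is independent of $r$, so
the neighborhood may shrink together with the displacement.

Moser, \cite{M}, and A. Banyaga, \cite{Ba}, solved Problem 1 for maps
which are $C^1$-close to the identity. I. Ekeland and H. Hofer,
\cite{EH1,H}, began the study of global conditions, such as a bound on
the Hofer norm, for hypersurfaces of restricted contact type in
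$\R^{2n}$. Dragnev, \cite{Dr}, took up higher codimension, and further
results are in \cite{Gi,Gur,AF,Z1,GZ}. These works require $N$ to be of
contact type or fibered by its leaves. Some restriction is necessary:
V. Ginzburg and B. G\"urel, \cite{GG}, found a hypersurface in $\R^{2n}$
and maps of arbitrarily small Hofer norm without leafwise fixed points
on it.

For arbitrary $N$, the closest earlier result is due to F. Ziltener,
\cite{Z2}. He obtains cup-length and Betti number bounds for the time-1
map of a Hamiltonian flow whose restriction to $N$ remains $C^0$-close
to the inclusion \emph{at all times}. He remarks that this would cover
$C^0$-small Hamiltonian diffeomorphisms if they were generated by
$C^0$-small flows. That holds for $\R^{2n}$ and for closed surfaces, and
he leaves the general case open. Theorem \ref{A} avoids the question,
by using control on a neighborhood of $N$ in place of control on a flow.
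It gives leafwise fixed points for $C^0$-small Hamiltonian
diffeomorphisms of all exact or rational symplectic manifolds and, by
Remark \ref{kahler}, of all closed K\"ahler manifolds. It applies equally
to embeddings which do not extend to $M$. For Hamiltonian maps of the
remaining manifolds we do not prove that the flux vanishes, and there it
stays a hypothesis. For general embeddings it cannot be omitted, as a
vertical translation of $T^*S^1$ shows.

We deduce Theorem \ref{A} from a statement about Lagrangian
submanifolds, which need not be compact. Recall that $L_0$ and $L_1$
meet cleanly if $N=L_0\cap L_1$ is a submanifold and
$TN=TL_0\cap TL_1$.
\begin{theo}\label{B}
Let $L_0,L_1$ be Lagrangian submanifolds of $(M,\omega)$ which meet
cleanly in a compact connected manifold $N$, and fix a norm on
$H^1(N;\R)$. There are $\varepsilon,r_0,C>0$ such that every
$(\varepsilon,r)$-small embedding $\phi$ with $r\leq r_0$ satisfies:
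\begin{enumerate}
\item[(i)] $\|\Flux(\phi)\|\leq C\sup_{x\in U_r}d(x,\phi(x))$;
\item[(ii)] if $\Flux(\phi)=0$, then $\phi(L_0\cap U_r)\cap L_1$ has at
least $\cl(N)+1$ points, and at least $b(N)$ points if the intersection
is transverse.
\end{enumerate}
\end{theo}
For $C^1$-small perturbations, (ii) is a theorem of A. Weinstein,
\cite{W}. For $L_0=L_1=N$ it follows from the theory of closed exact
Lagrangians in cotangent bundles, see \cite{Gu}. In general
$\phi(L_0\cap U_r)$ is not compact, and the statement is \emph{false} for
$C^0$-small exact Lagrangian embeddings of $L_0$. It is also false if
$\varepsilon$ is replaced by a large constant, so the linear relation
between $r$ and the displacement is sharp. Both examples are given in
Remark \ref{sharp}.

The proof uses microlocal sheaf theory, \cite{KS,T,GKS}, whose earlier
applications to $C^0$-rigidity include \cite{Gu,AIKL}. We place at each
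point of $N$ a small sheaf, supported on a cone of height $c$. It is so
small that $\phi$ agrees, on its microsupport, with a Hamiltonian map of
a Darboux chart, and hence acts on it. We have no control of this
Hamiltonian map elsewhere. Nevertheless, the barcode of the image is
almost a single bar of length $c$. To see this we use
$\phi\times\phi^{-1}$ and a rotation exchanging the factors, an idea
taken from L. Buhovsky, V. Humili\`ere and S. Seyfaddini, \cite{BHS}.
When the flux vanishes the images glue to one sheaf, which serves as a
generating function. Besides the intersection points it has spurious
critical points, coming from the tops of the cones. Their critical
values increase with $c$ at a definite speed, whereas the minimax values
hardly move. So for most $c$ the minimax values belong to true
intersection points.

As in \cite{M,Dr}, there is an application to perturbations of
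Hamiltonian systems. Let $H_0,G_1,\ldots,G_{k-1}$ be Poisson commuting
functions on an exact symplectic manifold, and let $N$ be a compact
component of a regular common level. Let $H_1(t,x)$ be a smooth function
which vanishes for $t\notin[0,1]$. Denote by $\psi_0$ and $\psi_1$ the
time-1 maps of $H_0$ and $H_0+H_1$.
\begin{theo}\label{C}
There are $\varepsilon,r_0>0$, independent of $H_1$, with the following
property. Suppose that, for some $r\leq r_0$, the map
$\psi_0^{-1}\circ\psi_1$ is defined on $U_r$ and is
$(\varepsilon,r)$-small. Then at least $\cl(N)+1$ solutions of the
perturbed system lie on $N$ for $t\leq0$ and agree for $t\geq1$ with their
unperturbed continuations, up to phase shifts along the flows of
$H_0,G_1,\ldots,G_{k-1}$.
\end{theo}
There is no contact condition, no bound on $H_1$, and no restriction on
where the solutions travel while $0<t<1$. For the harmonic oscillators of
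\cite{Dr} one has $N=T^{k-1}\times S^{2(n-k)+1}$, and the theorem gives
$k+1$ solutions.

Section \ref{co} translates Problem 1 into a question on clean
intersections. Section \ref{sh} collects the facts about sheaves that we
need. Theorem \ref{B} is proved in Section \ref{mt}, and Theorems
\ref{A} and \ref{C} in Section \ref{appl}.

\section{Consequences of the coisotropic condition.}\label{co}
Let $N$ be compact and coisotropic, and let $\exp^{\mathcal L}$ be the
exponential map of the leaves. For small $\rho>0$ put
$$R=\{(x,\exp^{\mathcal L}_xv)\mid x\in N,\ v\in T_x\mathcal{L}_xN,\
|v|<\rho\}.$$
The passage to this relation is standard, compare \cite{Gi}.
\begin{lm}\label{rel}
$R$ is a Lagrangian submanifold of $(M\times M,-\omega\oplus\omega)$. It
meets the diagonal $\Delta$ cleanly in the diagonal $\Delta_N$ of $N$.
\end{lm}
\textbf{Proof :} For small $\rho$ the set $R$ is an embedded submanifold
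of dimension $\dim M$. In a foliation chart, $\omega_{|N}$ is the
pull-back of a form on the space of plaques, and the two points of a
pair in $R$ lie on one plaque. So $R$ is Lagrangian. Clearly
$R\cap\Delta=\Delta_N$. The tangent space of $R$ at $(x,x)$ consists of the
pairs $(a,a+v)$ with $a\in T_xN$ and $v\in T_x\mathcal{L}_xN$, so the
intersection is clean. $\Box$

\medskip
If $(x,\phi(x))\in R$, then $x$ is a leafwise fixed point. We call $\phi$
\emph{non-degenerate} if its graph is transverse to $R$.

We shall use the normal form of M. Po\'zniak, \cite{P}.
\begin{lm}\label{poz}
Let $L_0,L_1$ meet cleanly in a compact manifold $N$. There are a manifold
$X\supset N$ and a symplectomorphism between neighborhoods of $N$ in $M$
and in $T^*X$, which takes $L_1$ to the zero section and $L_0$ to the
conormal bundle of $N$.
\end{lm}

\section{Review of the microlocal theory of sheaves.}\label{sh}
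Put $\kk=\Z_2$. A \emph{sheaf} means an object of the bounded derived
category of sheaves of $\kk$-vector spaces, and $SS(F)$ is its
microsupport, \cite{KS}. For a locally closed set $Z$ we write $\kk_Z$
for the constant sheaf on $Z$, extended by zero.

\subsection{Tame sheaves.}
Let $Y$ be a manifold, $t$ the coordinate on $\R$ and $\tau$ the dual
coordinate. We call a sheaf $F$ on $Y\times\R$ \emph{tame} if $\tau>0$ on
every non-zero covector of $SS(F)$. In this case put
$$\sss(F)=\{(y,p,t)\in T^*Y\times\R\mid dt-p\,dy\in SS(F)_{(y,t)}\}.$$
This is a closed subset of $J^1Y$, proper over $Y\times\R$. We call $p$
the \emph{momentum} of $y$. For a smooth function $f$ we have
$\sss(\kk_{\{t\geq f\}})=\sss(\kk_{\{t<f\}})=j^1f$. The following are
special cases of the results in \cite[Sections 5.1 and 5.4]{KS}.
\begin{itemize}
\item A tame $F$ has locally constant cohomology off the projection of
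$\sss(F)$. The stalk of $R\Gamma_{\{t\geq t_0\}}F$ at $(y,t_0)$ vanishes
unless $(y,0,t_0)\in\sss(F)$.
\item If two terms of a distinguished triangle are tame, so is the third,
and its $\sss$ lies in the union of the other two.
\item The restriction of a tame $F$ to $Y'\times\R$, for a submanifold
$Y'\subset Y$, is tame. Its momenta are restrictions of those of $F$.
\item Let $F$ be tame on $Y\times Y'\times\R$, with support proper over
$Y\times\R$. Its direct image on $Y\times\R$ is tame, and every point of
its $\sss$ comes from a point of $\sss(F)$ with zero $Y'$-momentum.
\item Let $F_i$ be tame on $Y_i\times\R$, with compact support. The direct
image $F_1\ast F_2$ of $F_1\boxtimes F_2$ under $t=t_1+t_2$ is tame on
$Y_1\times Y_2\times\R$. The points of its $\sss$ have the form
$(y_1,y_2,p_1,p_2,t_1+t_2)$ with $(y_i,p_i,t_i)\in\sss(F_i)$.
\end{itemize}
The next lemma is \cite[Proposition 5.2.3]{KS}, applied in a flow box.
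\begin{lm}\label{prop}
Let $\gamma$ be an embedded integral arc, from $q$ to $q'$, of a vector
field $\zeta$. If all covectors of $SS(F)$ near $\gamma$ are non-positive
on $\zeta$, then $R\Gamma(\gamma;F)\to F_q$ is an isomorphism. In
particular, a cohomology class defined on $\gamma$ whose germ at $q$
vanishes has zero germ at $q'$.
\end{lm}
Let $F$ be tame. For a continuous function $f$ on $Y$, let $F^f$ be the
restriction of $F$ to the graph of $f$, viewed as a sheaf on $Y$. Let
$f'\leq f$. By Lemma \ref{prop} with $\zeta=-\partial_t$, the direct image
on $Y$ of $F_{|\{f'\leq t\leq f\}}$ is $F^f$. Restriction therefore gives
\emph{descent maps} $F^f\to F^{f'}$, which are transitive and natural in
$F$. We pass from stalks to global cohomology as follows.
\begin{lm}\label{nil}
On a manifold of dimension $\nu$, a composition of $\nu+1$ morphisms, each
zero on all cohomology sheaves, is zero on hypercohomology.
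\end{lm}
\textbf{Proof :} The hypercohomology spectral sequence has columns
$0,\ldots,\nu$, and each of the morphisms raises its filtration by one.
$\Box$

\subsection{Barcodes.}
In this subsection all sheaves on $\R$ are tame and compactly supported.
If $\sss(F)$ is finite, we say that $F$ has \emph{finite type}. By the
classification of representations of quivers of type $A$, such an $F$ is
a direct sum of \emph{bars} $\kk_{[a,a+l)}[j]$, where we allow infinite
multiplicities. For $l'\leq l$ one has
\begin{equation}\label{bars}
\kk_{[0,l)}\ast\kk_{[0,l')}\cong\kk_{[0,l')}\oplus\kk_{[l,l+l')}[-1].
\end{equation}
Let $T_a$ be translation by $a$ in $t$. For $a\geq0$ there is a natural
morphism $\tau_a:F\to T_aF$, which induces descent on stalks and is
compatible with $\ast$, see \cite{T,GS}. Following T. Asano and Y. Ike,
\cite{AI}, we say that $F$ and $F'$ are \emph{$\eta$-close} if
$\tau_{2\eta}(F)$ factors through $T_\eta F'$ and $\tau_{2\eta}(F')$
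factors through $T_\eta F$. This relation satisfies the triangle
inequality and is preserved by $\ast$ with a fixed sheaf. It implies that
for $t'\leq t$
\begin{equation}\label{fact}
F_{t+\eta}\to F_{t'-\eta}\quad\textrm{factors through}\quad F'_t\to F'_{t'},
\end{equation}
and likewise with $F$ and $F'$ exchanged. The next lemma is from
\cite[Section 4]{AI}.
\begin{lm}\label{stab}
Let $J$ be an open interval and $F$ a tame sheaf on $J\times\R$, with
support proper over $J$. If the momenta of $F$ have absolute value at most
$L$, then its restrictions over $s,s'\in J$ are $\eta$-close for every
$\eta>L|s-s'|$.
\end{lm}

\subsection{The action of Hamiltonian maps.}
Let $\lambda=p\,dy$. If $\psi$ is a symplectic map between open subsets
of a cotangent bundle and $\psi^*\lambda-\lambda=dh$, then
$\hat\psi(z,t)=(\psi(z),t+h(z))$ preserves the contact form $dt-\lambda$.
In the presence of parameters, we let $\hat\psi$ act trivially on them
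and on their momenta.
\begin{prop}\label{gks}
Let $\psi$ be a compactly supported Hamiltonian diffeomorphism of
$T^*\R^m$, with a lift $\hat\psi$. For every manifold $P$ there is an
autoequivalence $\cK$ of the category of sheaves on
$P\times\R^m\times\R$, with $\sss(\cK F)=\hat\psi(\sss(F))$ for tame $F$.
Both $\cK$ and $\cK^{-1}$ preserve tameness and properness of the support
over $P$. They commute with restriction to submanifolds of $P$, and with
the product $\ast$ by a sheaf in additional parameters. They take simple
sheaves to simple sheaves.
\end{prop}
Here $\cK$ is composition with the kernel of S. Guillermou, M. Kashiwara
and P. Schapira, \cite{GKS}, followed by a translation in $t$. It commutes
with $\ast$ because the kernel depends only on the difference of its two
$t$-variables, see \cite{GS}. For simple sheaves and their transforms see
\cite[Section 7.5]{KS}. We need only the following property. Suppose that
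near $(y,0,t_0)$ the sheaf $F$ is simple along a smooth Legendrian whose
Lagrangian projection is transverse to the zero section. Then
$(R\Gamma_{\{t\geq t_0\}}F)_{(y,t_0)}$ has total dimension one.

\section{Proof of Theorem \ref{B}.}\label{mt}
We work in the model of Lemma \ref{poz}. Let $m=\dim X$ and choose a
Riemannian metric on $X$, with distance $d_X$. Normal coordinates at a
point of $N$ induce a chart $z=(y,p)\in T^*\R^m$. Since $N$ is compact,
there is a constant $C_0$ such that all these charts are
$C_0$-bi-Lipschitz for $d$ on a ball of fixed radius. Put
$$\kappa=\frac{r}{20C_0},\qquad
\delta=C_0\sup_{x\in U_r}d(x,\phi(x))\leq20C_0^2\,\varepsilon\kappa.$$
We may assume $\delta>0$. If $r_0$ is small, then in each of these charts
\begin{equation}\label{small}
\phi\textrm{ is defined and }|\phi(z)-z|\leq\delta\quad\textrm{for }
|z|<20\kappa,
\end{equation}
and on this ball the Riemannian and Euclidean norms of covectors differ by
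a factor of at most $2$. Finitely many times below we shall need
$\delta/\kappa$ to be smaller than a constant depending only on $N$. These
requirements determine $\varepsilon$.

By Stokes' theorem, $\Flux(\phi)$ is, up to sign, the class of
$\phi^*\lambda-\lambda$ in $H^1(U_r;\R)=H^1(N;\R)$.

\subsection{A family of cones.}
Put $I=(\kappa^2,2\kappa^2)$ and $P=N\times I$, with points $w=(x,c)$.
Let
$$Z=\{(x,c,y,t)\in P\times X\times\R\mid\kappa\,d_X(x,y)\leq t<c\},
\qquad W=\kk_Z.$$
Denote the momenta of $x,c,y$ by $\xi,\sigma,p$. The sheaf $W$ is the
tensor product of $\kk_{\{t\geq\kappa d_X\}}$ and $\kk_{\{t<c\}}$. In the
coordinate $v=\exp_x^{-1}y$ the first factor is the constant sheaf on a
closed convex cone. By \cite[Propositions 5.3.1 and 5.4.14]{KS}, $W$ is
tame and $\sss(W)$ lies in the union $S$ of four Legendrian pieces:
\begin{itemize}
\item the \emph{apex}: $y=x$, $t=0$, $|p|\leq\kappa$, $\xi=-p_{|T_xN}$,
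$\sigma=0$;
\item the \emph{side}: the $1$-jet of $\kappa d_X$ over
$0<\kappa d_X\leq c$, where $|p|=\kappa$;
\item the \emph{top}: $t=c\geq\kappa d_X$, $p=0$, $\xi=0$, $\sigma=1$;
\item the \emph{rim}: $t=c=\kappa d_X$, the momenta being the convex
combinations of those of the side and the top, so that
$\sigma=1-|p|/\kappa$.
\end{itemize}
At the points of the apex with $|p|<\kappa$, the sheaf $W$ is microlocally
isomorphic to $\kk_{\{y=x,\,t=0\}}$, and so it is simple. The same holds
with $c$ fixed.

\begin{lm}\label{uniq}
Let $P'\subset P$ be a small open ball. If $F$ is tame, with support
proper over $P'$ and with $\sss(F)\subset S$, then $F\cong W\otimes V$ over
$P'$ for a graded vector space $V$. Moreover
$R\mathrm{Hom}(W,W)=\kk$ over $P'$.
\end{lm}
\textbf{Proof :} On a vertical line $\{(w,y)\}\times\R$ the sheaf $F$ is
a sum of bars, whose endpoints can only be $\kappa d_X(x,y)$ and $c$. It
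vanishes there if $\kappa d_X(x,y)\geq c$. Hence $F$ vanishes off $Z$, and
is constant on the vertical segments of $Z$.

Over $\{t<c\}$, in the coordinate $v$, the set $SS(F)$ is conormal to the
product of $P'$ with the obvious stratification of a round cone. By
\cite[Proposition 8.4.1]{KS} the sheaves $H^j(F)$ are locally constant on
the strata. Let $q\in Z$. On a small neighborhood of $q$ in $Z$, whose
interior part is connected, we get a morphism from the constant sheaf with
fiber $H^j(F)_q$ to $H^j(F)$. It is an isomorphism at the interior points
just above $q$, hence at all interior points. Moving down vertical segments
shows that it is an isomorphism everywhere. So $F_{|Z}$ has locally constant
cohomology. Since $Z$ is contractible over $P'$, this proves the first
claim. The second follows from
$R\mathrm{Hom}(\kk_Z,\kk_Z)=R\Gamma(Z;\kk)$. $\Box$

\subsection{The image of one cone.}
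Choose finitely many points $x_i\in N$ whose open $d_X$-balls of radius
$\kappa/2$ cover $N$. Put $N_i=\{x\in N\mid d_X(x,x_i)<\kappa\}$ and
$P_i=N_i\times I$. In the chart at $x_i$, the part of $S$ over $P_i$
satisfies $|z|\leq4\kappa$.

A symplectic embedding of an open ball into $T^*\R^m$ agrees, on any
smaller closed ball, with a compactly supported Hamiltonian diffeomorphism.
This is the extension after restriction principle of \cite{EH2}. So we can
choose such a diffeomorphism $\psi_i$, equal to $\phi$ for
$|z|\leq10\kappa$. Choose a primitive $h_i$ of $\phi^*\lambda-\lambda$ on
$\{|z|<20\kappa\}$. If the flux vanishes, let all the $h_i$ be restrictions
of one primitive $h$ on $U_r$. Let $\cK_i$ be the functor of Proposition
\ref{gks} for the lift of $\psi_i$ determined by $h_i$.

Write $W_w$ for the restriction of $W$ over $w$, and $\Pi$ for the direct
image on the $t$-axis. The horizontal sections of a cone are closed balls,
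so $\Pi(W_w)=\kk_{[0,c)}$. The following lemma is the main estimate.
\begin{lm}\label{one}
Put $\eta=104\kappa\delta$. After composing $\cK_i$ with a shift of degree,
there is $a_i\in\R$ such that $\Pi(\cK_iW_w)$ is $\eta$-close to
$\kk_{[a_i,a_i+c)}$ for every $w=(x,c)\in P_i$.
\end{lm}
\textbf{Proof :} We drop the index $i$. Let
$B=\kk_{\{\kappa|y|\leq t<\kappa^2\}}$. Let $A$ be either $W_w$ or $B$; in
the second case put $c=\kappa^2$. Let $J\supset[0,\pi/2]$ be an open
interval, and define a diffeomorphism of $J\times\R^m\times\R^m\times\R$ by
$$\Theta(s,y_1,y_2,t)=(s,\ y_1\cos s-y_2\sin s,\ y_1\sin s+y_2\cos s,\ t).$$
View $\cK A\ast B$ as a family which is constant in $s$, and put
$$D=\cK^{-1}\,\Theta_*(\cK A\ast B),$$
where $\cK^{-1}$ acts on $(y_1,t)$, with parameters $(s,y_2)$. For $s=0$
this is $A\ast B$. Since $B$ is invariant under $y\mapsto-y$, for $s=\pi/2$
it is $\cK^{-1}B\ast\cK A$.

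By (\ref{small}), the points of $\sss(\Theta_*(\cK A\ast B))$ satisfy
$|z_1|,|z_2|\leq7\kappa$. Their $s$-momentum is
$\langle p_1,y_2\rangle-\langle p_2,y_1\rangle$. The functor $\cK^{-1}$
leaves it unchanged and replaces $z_1$ by $\psi^{-1}(z_1)$. Brouwer's
theorem, applied to $z\mapsto z_1+z-\psi(z)$, shows that
$|\psi^{-1}(z_1)|\leq10\kappa$. Hence $|\psi^{-1}(z_1)-z_1|\leq\delta$. A
point contributes to the direct image of $D$ on $J\times\R$ only if
$\psi^{-1}(z_1)$ and $z_2$ lie on the zero section. Then $|p_1|\leq\delta$
and $p_2=0$, so the $s$-momentum is at most $7\kappa\delta$ in absolute
value. By Lemma \ref{stab}, the K\"unneth formula and (\ref{bars}),
\begin{equation}\label{swap}
\Pi(\cK A)\ast\Pi(\cK^{-1}B)\ \textrm{ is $12\kappa\delta$-close to }\
\kk_{[0,\kappa^2)}\oplus\kk_{[c,c+\kappa^2)}[-1].
\end{equation}

Both factors are arbitrarily close to sheaves of finite type. Indeed,
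before applying $\Pi$, shear by $(y,t)\mapsto(y,t-\langle\theta,y\rangle)$.
By Lemma \ref{stab} this changes the result arbitrarily little if $\theta$
is small. The set $\sss(\cK A)$ is contained in the smooth images of four
compact $m$-manifolds with boundary. By Sard's theorem, for almost every
$\theta$ it has only finitely many points with $p=\theta$. The same
applies to $\cK^{-1}B$.

Choose finite type sheaves $Q,Q'$ which are $\kappa\delta/2$-close to the
two factors, with $Q'$ independent of $A$. Put $\eta_0=13\kappa\delta$, and
call a bar \emph{long} if its length exceeds $2\eta_0$. By (\ref{swap}),
the image of descent by $2\eta_0$ on the stalks of $Q\ast Q'$ vanishes in
degrees other than $0$ and $1$. In each of these two degrees it is a
subquotient of a single interval module. Together with (\ref{fact}), this
shows that $Q\ast Q'$ has exactly two long bars, and that their endpoints
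are within $\eta_0$ of those in (\ref{swap}).

By (\ref{bars}), a bar of $Q$ and a bar of $Q'$ contribute two bars of the
smaller of their lengths. So $Q$ and $Q'$ have exactly one long bar each,
say $[a,a+l)$ and $[a',a'+l')$. Their degrees are opposite, and
$$|a+a'|\leq\eta_0,\quad|\min(l,l')-\kappa^2|\leq2\eta_0,\quad
|l+l'-c-\kappa^2|\leq2\eta_0.$$
The case $A=B$ gives $|l'-\kappa^2|\leq4\eta_0$. Hence
$|l-c|\leq6\eta_0$ for every $A$. It follows that $\Pi(\cK A)$ is
$8\eta_0$-close to the bar $[-a',-a'+c)$, placed in a degree which does not
depend on $A$. $\Box$

\subsection{Gluing, and the flux estimate.}
Put $G_i=\cK_iW$, over $P_i$. The set $\sss(G_i)$ lies over
$|y|\leq5\kappa$. On any vertical line outside this region $G_i$ is
constant with compact support, hence zero. So we may regard $G_i$ as a
sheaf on $P_i\times X\times\R$.

Let $w=(x,c)\in P_i\cap P_j$ and put $h_{ij}=h_i(x)-h_j(x)$. Near $w$ the
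sheaf $G_j$ is supported in the chart at $x_i$. The projection to $T^*X$
of the part of $S$ over a small ball around $w$ is connected, contains
$x$, and lies in the domains of both primitives. So $h_i-h_j=h_{ij}$ on it,
and $\sss(\cK_i^{-1}T_{h_{ij}}G_j)\subset S$. Lemma \ref{uniq}, whose proof
applies verbatim in the chart, gives $T_{h_{ij}}G_j\cong G_i\otimes V$ near
$w$. By Lemma \ref{one}, the sheaves
$$T_{h_{ij}}\kk_{[a_j,a_j+c)}\quad\textrm{and}\quad
\kk_{[a_i,a_i+c)}\otimes V$$
are $2\eta$-close. Since $\eta$ is small compared with $c$, (\ref{fact})
forces $V=\kk$. Thus
\begin{equation}\label{over}
T_{h_{ij}}G_j\cong G_i\ \textrm{ near }w,\qquad|a_i-a_j-h_{ij}|\leq2\eta.
\end{equation}

We can now prove (i). Divide a loop in $N$ of length $L$ into at most
$2L/\kappa+1$ arcs, each lying in some $N_i$. The integral of
$\phi^*\lambda-\lambda$ over the loop is the sum of the numbers $h_{ij}$ at
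the division points, and the corresponding differences $a_i-a_j$ add up to
zero. By (\ref{over}) the integral is at most
$2\eta(2L/\kappa+1)=208(2L+\kappa)\delta$ in absolute value. Applying this
to loops which generate $H_1(N;\R)$ gives (i).

From now on $\Flux(\phi)=0$. Then all $h_{ij}$ vanish, and $h$ defines a
lift $\hat\phi$.
\begin{lm}\label{glue}
There is a sheaf $G$ on $P\times X\times\R$ which, locally over each $P_i$,
is isomorphic to $G_i$. In particular $G$ is tame and
$\sss(G)\subset\hat\phi(S)$.
\end{lm}
\textbf{Proof :} Let $G',G''$ be two sheaves with this local property over
an open subset of $P$, and let $\pi$ be the projection to $P$. By Lemma
\ref{uniq} and Proposition \ref{gks}, $R\pi_*R\mathcal{H}om(G',G'')$ is a
local system of rank one in degree $0$. Since $\kk=\Z_2$, it has a nowhere
vanishing section. This section is a morphism $G'\to G''$ which is locally,
and hence globally, an isomorphism.

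By (\ref{over}), each $G_j$ has the required property over $P_j$. Suppose
that $G'$ has been constructed over $P_1\cup\ldots\cup P_{j-1}$. By the
above, $G'$ and $G_j$ restrict to the same sheaf $G''$ on the overlap. After
extension by zero, the cone of $G''\to G'\oplus G_j$ is the required sheaf
over $P_1\cup\ldots\cup P_j$. $\Box$

\subsection{Minimax values.}
Let $\cG$ be the direct image of $G$ on $P\times\R$. It is tame and vanishes
for large $|t|$. Take a partition of unity $\chi_i$ subordinate to the $N_i$
and put $u=\sum\chi_ia_i$. Note that $u$ does not depend on $c$. By
(\ref{over}), $|u-a_i|\leq2\eta$ on $N_i$. After replacing $\eta$ by $3\eta$,
every fiber $\cG_w$ is therefore $\eta$-close to $\kk_{[u,u+c)}$. By
(\ref{fact}), the stalk cohomology of $\cG$ has the following properties.
\begin{enumerate}
\item[(A)] Descent from level $t$ to level $t-2\eta$ vanishes in non-zero
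degrees. In degree $0$ it has rank at most one, and it vanishes unless
$u+\eta\leq t<u+c+\eta$.
\item[(B)] Descent from $t$ to $t'$ is non-zero in degree $0$ if
$u+\eta\leq t'\leq t<u+c-\eta$.
\end{enumerate}
Let $\nu=\dim P$. We write $O(\eta)$ for $\eta$ times a constant depending
only on $\nu$. Put
$$u_-=u-2(\nu+1)\eta,\qquad f=u+c-2(\nu+3)\eta.$$
We may assume that $f>u+c/2>u+\eta$.
\begin{lm}\label{unit}
There is a morphism $\kk_{\{u_-\leq t<f\}}\to\cG$ such that descent by
$O(\eta)$ vanishes on the stalk cohomology of its cone $\cC$.
\end{lm}
\textbf{Proof :} Put $f_j=u+c-2j\eta$. By (A) and (B), for each $w$ the
image of $H^0(\cG^{f_1})_w\to H^0(\cG^{f_2})_w$ has a unique non-zero
element $e_w$, and $e_w$ remains non-zero down to level $u+\eta$.

We claim that the $e_w$ form a section of the sheaf $H^0(\cG^{f_2})$. Fix
$w$, and represent a preimage of $e_w$ by a class of $\cG$ on the region
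$\{u\leq t\leq f_1\}$ over a neighborhood of $w$. For $w'$ near $w$, join
the point at level $u+c/2$ over $w'$ to the point at level $u+\eta$ over
$w$ by a straight segment. It points almost vertically downwards, and the
momenta of $\cG$ are locally bounded, so Lemma \ref{prop} applies to it.
Hence our class has non-zero germ at level $u+c/2$ over $w'$. Its germ at
level $f_2$ is then non-zero, and so it equals $e_{w'}$. This proves the
claim.

The obstruction to lifting this section to $H^0(P;\cG^{f_2})$ lies in the
first hypercohomology of the truncation of $\cG^{f_2}$ to negative degrees.
By (A) and Lemma \ref{nil} it dies after $\nu+1$ further steps. So we obtain
a class
$$e\in H^0(P;\cG^f)=H^0(\{t\leq f\};\cG)$$
whose germs are the descendants of the $e_w$. Again by (A) and Lemma
\ref{nil}, $e$ vanishes on $\{t\leq u_-\}$. Thus the morphism
$\kk_{\{t<f\}}\to\cG$ defined by $e$ factors through
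$\kk_{\{u_-\leq t<f\}}$.

On stalks, the kernel of this morphism lies between the levels $u_-$ and
$u+\eta$, so descent by $O(\eta)$ kills it. For the cokernel, take a germ
of $H^0(\cG)$. Descent by $O(\eta)$ either kills it or brings it below level
$f$. Descend by a further $2\eta$. If the level is now at least $u+\eta$, the
germ is a multiple of $e$, by (A). Otherwise one more step kills it. The
other degrees are covered by (A), and the long exact sequence finishes the
proof. $\Box$

\medskip
Let $\cF$ be the cone of
$\kk_{\{u_-\leq t<f\}}\to\cG\oplus\kk_{\{t\geq u_-\}}$. It fits into two
distinguished triangles,
\begin{equation}\label{tri}
\cG\to\cF\to\kk_{\{t\geq f\}}\xrightarrow{+1},\qquad
\kk_{\{t\geq u_-\}}\to\cF\to\cC\xrightarrow{+1}.
\end{equation}
Let $\cH$ be the direct image of $\cF$ on $I\times\R$. Through the second
triangle, a class $\alpha\in H^*(N;\kk)$ gives a class
$\tilde\alpha\in H^*(P\times\R;\cF)=H^*(I\times\R;\cH)$. For $\alpha\neq0$
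define
$$\ell(\alpha,c)=\min\{t\mid\textrm{the germ of $\tilde\alpha$ at $(c,t)$
is non-zero}\}.$$
The set in question is closed, and by descent it is a half-line.
\begin{lm}\label{osc}
The oscillation of $\ell(\alpha,\cdot)$ on $I$ is at most $O(\eta)$.
\end{lm}
\textbf{Proof :} Let $\ell_0$ be the least $t$ for which $\alpha$ is non-zero
on $\{u_-\leq t\}\subset N$. It is independent of $c$, and
$\ell_0\leq\ell(\alpha,c)$. If the germ of $\tilde\alpha$ at $(c,t)$ vanishes,
then $\alpha_{|\{u_-\leq t\}}$ comes from the cohomology of $\cC$ on
$N\times\{(c,t)\}$. By Lemmata \ref{unit} and \ref{nil}, $\alpha$ then
vanishes on $\{u_-\leq t-O(\eta)\}$. Hence
$\ell(\alpha,c)\leq\ell_0+O(\eta)$. $\Box$

\subsection{Removing the spurious critical points.}
Call a point of $\hat\phi(S)$ or of $j^1f$ \emph{critical} if all its momenta
other than $\sigma$ vanish. By the first triangle in (\ref{tri}), every point
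of $\sss(\cH)$ comes from a critical point with the same $(c,\sigma,t)$.

Consider a critical point of $\hat\phi(S)$, and let $z=(y,p)$ be the
component in $T^*X$ of its preimage. Then $\phi(z)$ lies on the zero section
$L_1$, so $|p|\leq2\delta\leq\kappa/2$. This excludes the side. If the point
comes from the apex, then $\xi=0$ says that $z$ is conormal to $N$. So
$$z\in L_0,\qquad\phi(z)\in L_1,\qquad t=h(z),\qquad\sigma=0.$$
We call these critical points \emph{true}, and all others \emph{spurious}.
The spurious ones come from the top, the rim or $j^1f$, and they satisfy
\begin{equation}\label{speed}
\sigma\geq1/2.
\end{equation}
We may assume that $\phi(L_0\cap U_r)\cap L_1$ is finite. Then the levels $t$
of the true critical points form a finite set $\Sigma$, independent of $c$.
\begin{lm}\label{good}
There is $c\in I$ such that $\ell(\alpha,c)\in\Sigma$ for all $\alpha\neq0$,
and such that no spurious critical point over $c$ has its level in $\Sigma$.
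\end{lm}
\textbf{Proof :} Let $g:\R\to[0,1/2]$ be smooth and zero on $\Sigma$. By
(\ref{speed}), every covector $dt-\sigma\,dc$ of $SS(\cH)$ is non-positive
on $\partial_c+g(t)\partial_t$. By Lemma \ref{prop}, the region
$\{t<\ell(\alpha,c)\}$ is preserved by the forward flow of this field.
Taking $g=0$ shows that $\ell(\alpha,\cdot)$ is non-decreasing. If
$\ell(\alpha,c)\notin\Sigma$, we can take $g=1/2$ near this value, and get
$$\ell(\alpha,c+s)\geq\ell(\alpha,c)+s/2\quad\textrm{for small }s>0.$$
The integral of the derivative of a non-decreasing function is at most its
oscillation. So by Lemma \ref{osc}, the set of $c$ with
$\ell(\alpha,c)\notin\Sigma$ has measure at most $O(\eta)$. There are fewer
than $2^{b(N)}$ non-zero classes. For small $\delta/\kappa$ the union of
these sets therefore has measure less than $\kappa^2$, the length of $I$.

It remains to see that the second condition holds for almost every $c$. Fix
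$t_0\in\Sigma$. The spurious critical points lie on three smooth Legendrian
submanifolds, and at such a point $dt=\sigma\,dc$ on the tangent space, with
$\sigma\neq0$. Suppose its level is $t_0$. Either it is a critical point of
the function $c$ on the Legendrian, or $\{t=t_0\}$ is a smooth hypersurface
near it and it is a critical point of $c$ on this hypersurface. Sard's
theorem applies in both cases. $\Box$

\medskip
Fix such a $c$, and indicate restriction over it by a subscript. For
$t_0\in\Sigma$ put
$$E(t_0)=H^*(R\Gamma_{\{t\geq t_0\}}\cH_c)_{t_0}
=H^*(N\times\{t_0\};R\Gamma_{\{t\geq t_0\}}\cF_c).$$
The spurious levels over $c$ form a compact set disjoint from $\Sigma$. So
for small $s>0$ the sheaf $\cH_c$ is constant on $[t_0-s,t_0)$, and we have
an exact sequence
\begin{equation}\label{ex}
E(t_0)\to H^*(\cH_c)_{t_0}\to H^*(\cH_c)_{t_0-s}.
\end{equation}
The restriction of $R\Gamma_{\{t\geq t_0\}}\cF_c$ to $N\times\{t_0\}$ is
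supported at the finitely many base points of true critical points. Hence
the classes of positive degree in $H^*(N;\kk)$ act by zero on $E(t_0)$.

Suppose that $\deg\beta>0$ and $\beta\alpha\neq0$, and put
$t_0=\ell(\alpha,c)$. By (\ref{ex}), the germ of $\tilde\alpha$ at $t_0$ comes
from $E(t_0)$, so $\beta$ annihilates it. Thus
$\ell(\beta\alpha,c)>\ell(\alpha,c)$. Starting from $\alpha=1$, we find
$\cl(N)+1$ different elements of $\Sigma$, and so at least that many
intersection points.

Finally, suppose that the intersection is transverse. Filter $H^*(N;\kk)$ by
the kernels of the maps $\alpha\mapsto\tilde\alpha_{(c,t)}$. This filtration
jumps only at points $t_0\in\Sigma$, and by (\ref{ex}) the jump is at most
$\dim E(t_0)$. Therefore
\begin{equation}\label{betti}
b(N)\leq\sum_{t_0\in\Sigma}\dim E(t_0).
\end{equation}
The sheaf $\kk_{\{t\geq f\}}$ has no critical point over $c$ at level $t_0$.
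By (\ref{tri}) and proper base change, $E(t_0)$ is thus the direct sum of
the stalk cohomologies of $R\Gamma_{\{t\geq t_0\}}G_c$ at the true critical
points of level $t_0$. Near such a point $G_c$ is simple along the image of
the apex. In the coordinates $(x,p)$ of the apex, the momenta of this
Legendrian are $-p_{|T_xN}$ and the fiber component of $\phi(x,p)$. The first
cuts out $L_0$ transversely, and on $L_0$ the second vanishes transversely
because $\phi(L_0\cap U_r)$ is transverse to $L_1$. So each true critical
point contributes dimension one, and (\ref{betti}) gives at least $b(N)$
intersection points. This proves Theorem \ref{B}. $\Box$

\section{Proof of Theorems \ref{A} and \ref{C}.}\label{appl}
\textbf{Proof of Theorem \ref{A}:} By Lemma \ref{rel} we can apply Theorem
\ref{B} to $L_0=\Delta$ and $L_1=R$ in $M\times M$. The $r$-neighborhood of
$\Delta_N$ is contained in $U_r\times U_r$. On it $\mathrm{id}\times\phi$ is
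$(\varepsilon,r)$-small and has the same flux as $\phi$. The resulting
intersection points are pairs $(x,\phi(x))\in R$, and this gives both bounds.

The flux vanishes trivially in case (a), and by Stokes' theorem in case (b).
In case (c), let $\gamma$ be a loop in $N$. A Hamiltonian isotopy from the
identity to $\phi$ sweeps out a cylinder of zero area between $\gamma$ and
$\phi(\gamma)$. Together with the geodesic cylinder it forms a torus, so
$\Flux(\phi)(\gamma)$ lies in a fixed discrete subgroup of $\R$. By Theorem
\ref{B}(i), if $r_0$ is small this number is zero for each of finitely many
loops generating $H_1(N;\R)$. $\Box$

\medskip
\textbf{Proof of Theorem \ref{C}:} The level $N$ is coisotropic, and its
leaves are the orbits of the $\R^k$-action generated by
$H_0,G_1,\ldots,G_{k-1}$. The embedding $\phi=\psi_0^{-1}\circ\psi_1$ is a
composition of time-1 maps, so it satisfies (b). Theorem \ref{A} gives
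$\cl(N)+1$ points $x\in N$ for which $\phi(x)$ lies on the orbit of $x$. Then
$\psi_1(x)$ lies on the orbit of $\psi_0(x)$. Since $H_1$ vanishes for
$t\notin[0,1]$, the solutions through these points at $t=0$ are the required
ones. $\Box$

\begin{rema}\label{kahler}\rm
Let $M^{2n}$ be closed and connected, and suppose that multiplication by
$[\omega]^{n-1}$ is injective on $H^1(M;\R)$, as it is for K\"ahler manifolds.
Then a Hamiltonian diffeomorphism $\phi$ which is sufficiently $C^0$-close to
the identity on $M$ has zero flux, by an argument in the spirit of
\cite{LMP}. Its flux $\theta$ for $N=M$ is small, by Theorem \ref{B}(i). The
Hamiltonian isotopy and the geodesic homotopy form a map
$\Lambda:S^1\times M\to M$ with $\Lambda^*[\omega]=[\omega]\pm[ds]\theta$. For
an integral class $a\in H^1(M)$ we have $\Lambda^*a=a+j[ds]$ with $j\in\Z$.
Pulling back $a[\omega]^n=0$ gives
$j\int\omega^n=\pm n\int a\,\theta\,\omega^{n-1}$. Let $a$ run through a basis.
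If $\theta$ is small then $j=0$ each time, and so $\theta=0$.
\end{rema}

\begin{rema}\rm
The set $R$ is closed in a neighborhood of $\Delta_N$. So if $\phi$ is a
uniform limit on $N$ of embeddings as in Theorem \ref{A}, it still has a
leafwise fixed point. Also, let $\psi$ be a symplectic map whose graph meets
$\Delta$ cleanly in a compact connected manifold $N$ of fixed points, for
instance a resonant torus of an iterated integrable twist map. Theorem
\ref{B}, applied to this graph, gives $\cl(N)+1$ fixed points of
$\phi\circ\psi$ for every $(\varepsilon,r)$-small $\phi$ with zero flux.
\end{rema}

\begin{rema}\label{sharp}\rm
We give the two examples announced after Theorem \ref{B}. They use the
familiar construction of a Lagrangian surface from a family of curves with
loops. In $T^*(S^1\times\R)$, with coordinates $(\theta,s;p_1,p_2)$, let $L_0$
be the zero section and $L_1=\{s=0,\ p_1=0\}$. Put
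$g(\theta)=(\frac72-\cos\theta)\sin\theta$, and for $|s|<1$ let
$$j_n(\theta,s)=\Big(\theta+\frac{4\sin n\theta}{n},\ s;\
\frac{(1+s)(2-\cos n\theta)}{2n},\ \frac{g(n\theta)}{n^2}\Big).$$
The last three coordinates determine $\cos n\theta$ and $\sin n\theta$
smoothly, and then the first determines $\theta$. So $j_n$ is an embedding. It
is exact Lagrangian, since $j_n^*\lambda=d\big((1+s)g(n\theta)/n^2\big)$. The
$j_n$ converge uniformly to the inclusion, and yet they miss $L_1$, because
$p_1>0$.

By Weinstein's neighborhood theorem, $j_1$ extends near the circle
$N=L_0\cap L_1$ to a symplectic embedding of some $U_\rho$. Its lift $\Phi$ to
the universal cover moves points by a bounded distance $D$. The maps
$\phi_n(z)=\Phi(nz)/n$ descend to $(D/\rho,\rho/n)$-small embeddings with zero
flux, and $\phi_n(L_0\cap U_{\rho/n})$ misses $L_1$. Hence no choice of $r_0$
makes Theorem \ref{B} true with $\varepsilon=D/\rho$.
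\end{rema}

\end{document}
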